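\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Least quasiparticle production in crossing dynamical instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose system swept linearly through a dynamical instability emerges with
$e^{\pi x}-1$ quasiparticle pairs, where $x$ is the squared peak growth rate
divided by the sweep rate. This paper determines how much of that excitation
is unavoidable when only the maximum rate is prescribed. For two modes, the
infimum over all monotonic sweeps is found in closed form for every $x$. It
behaves as $4x^4/9$ for fast sweeps and as $0.0176\,x^{-2/3}e^{\pi x}$ for
slow ones. The amount of backtracking needed to remove this remainder is also
found exactly. For any number of modes, with a Hamiltonian that increases
analytically with the control parameter, the decay exponent of the vacuum is
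shown to be the integrated sum of growth rates, up to a logarithmic term. This
holds even when instabilities overlap, and no monotonic sweep improves on the
linear one by more than a power of the rate.
\end{abstract}

\maketitle

The route between two excited configurations of a Bose-Einstein condensate is
often blocked by a band of control parameters in which some Bogoliubov
frequencies are complex. Anglin \cite{anglin} modelled the passage through
such a band by two modes with anomalous coupling $\gamma$ and detuning
$\delta=\zeta^2t$. According to his connection formula for this `twisted
crossing', the vacuum acquires on average
\begin{equation}
n_{\rm lin}=e^{\pi x}-1\ ,\qquad x\equiv\gamma^2/\zeta^2 \label{lin}
\end{equation}
pairs of quasiparticles. The same exponential governs the dissociation of a
molecular condensate \cite{YBJ} and convective amplification in a plasma
\cite{Ros}. But an apparatus limits the rate at which $\delta$ can change
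without requiring that rate to be constant. And a real condensate has many
modes, whose unstable bands may overlap. So (\ref{lin}) leaves open how much
excitation a control scheme must actually accept.

Later solutions have enlarged the system while keeping the sweep linear. They
cover multimode models \cite{multi}, exceptional points of higher order
\cite{MMG}, and depletion of the source of pairs \cite{depl}; and the
Brundobler-Elser formula \cite{BE} gives the survival probability of any level
of extremal slope. For other sweeps one usually integrates an instantaneous
growth rate (see Ref.~\cite{Itin} for a recent application, and
Ref.~\cite{BHY} for the role of summed growth rates in static and periodic
systems). That estimate is not a bound, because squeezing generated at
different times can cancel. The rigorous inequalities of
Refs.~\cite{Visser,BV} do allow for such interference, but they either bound
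the production from above, or need as input the production in each of several
separate episodes.

This paper treats all sweeps of limited rate. We will first solve the two-mode
optimization problem exactly, finding that (\ref{lin}) can be beaten by an
arbitrarily large factor in both the fast and the slow limit. We will then
extend the exponent in (\ref{lin}) to any number of modes and to nonlinear
monotonic sweeps, and prove that no monotonic timing of the control can lower
it at leading order. To our knowledge both results are new.

The Hamiltonian of Ref.~\cite{anglin} is
\begin{eqnarray}
\hat H&=&(\delta+\omega)\hat a_+^\dagger\hat a_+
+(\delta-\omega)\hat a_-^\dagger\hat a_-\nonumber\\
&&+\gamma(\hat a_+^\dagger\hat a_-^\dagger+\hat a_+\hat a_-)\ ,\label{H2}
\end{eqnarray}
with $\gamma>0$ constant. Since $\omega$ multiplies a conserved quantity it
contributes only phases, and we drop it. By a \textit{sweep} we mean a
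Lipschitz function $\delta(t)$, $t_i\le t\le t_f$, with
$|\dot\delta|\le\zeta^2$, which runs from a given $\delta_i<-\gamma$ to a
given $\delta_f>\gamma$. Its duration is free, and it is \textit{monotonic} if
$\dot\delta\ge0$. The Heisenberg operators $X=\hat a_++\hat a_-^\dagger$ and
$Y=i(\hat a_+-\hat a_-^\dagger)$ obey
\begin{equation}
\frac{d}{dt}\begin{pmatrix}X\\Y\end{pmatrix}
=L\begin{pmatrix}X\\Y\end{pmatrix},\quad
L(\delta)=\begin{pmatrix}0&\gamma-\delta\\ \gamma+\delta&0\end{pmatrix}.
\label{XY}
\end{equation}
Outside the unstable window $|\delta|\le\gamma$ we define
\begin{equation}
\rho=\frac14\ln\frac{\delta+\gamma}{\delta-\gamma}\ ,\qquad
D(\rho)={\rm diag}(e^{\rho},e^{-\rho})\ ,
\end{equation}
and $\xi=D(\rho)(X,Y)^{\rm T}$. The instantaneous quasiparticle operators are
$\hat b_+=(\xi_1-i\xi_2)/2$ and $\hat b_-^\dagger=(\xi_1+i\xi_2)/2$, and
\begin{equation}
\dot\xi=\begin{pmatrix}\dot\rho&-\Omega\\ \Omega&-\dot\rho\end{pmatrix}\xi\ ,
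\qquad \Omega={\rm sgn}(\delta)\sqrt{\delta^2-\gamma^2}\ .\label{xi}
\end{equation}

Any stretch of a sweep with both ends outside the window maps $\xi$ by a real
matrix $S$ of unit determinant. We can write $S=RD(r)R'$, where $R$ and $R'$
are rotations and $e^r=\|S\|$ is the largest singular value. Rotations merely
shift the phases of $\hat b_\pm$, while $D(r)$ sends $\hat b_+$ to
$\hat b_+\cosh r+\hat b_-^\dagger\sinh r$. If $r$ is the squeeze parameter of
the entire sweep, the initial quasiparticle vacuum therefore ends with
$n=\sinh^2r$ pairs. On a stretch that stays outside the window, the
antisymmetric part of (\ref{xi}) preserves lengths, so that (as in
Ref.~\cite{Visser})
\begin{equation}
\|S^{\pm1}\|\le\exp\int|\dot\rho|\,dt\ .\label{var}
\end{equation}

Since $d\rho/d\delta<0$, the backtracking of a sweep is measured by
\begin{equation}
B=\int_{|\delta|>\gamma}\max(\dot\rho,0)\,dt\ ,
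\end{equation}
which vanishes for monotonic sweeps. Suppose that $B$ is finite. Because
$\rho\to\pm\infty$ as $\delta\to\pm\gamma$, the detuning can then neither fall
from $-\gamma$ to a lower value nor return from a higher value to $\gamma$. So
the window is occupied during a single interval $[t_1,t_2]$. Take times
$t_1'<t_1$ and $t_2'>t_2$, at which $\rho$ has the values $\rho_1$ and
$\rho_2$, and let $M'$ be the propagator of (\ref{XY}) between them. For the
entire sweep we have
\begin{equation}
S=S_2\,[D(\rho_2)M'D(-\rho_1)]\,S_1\ ,
\end{equation}
where $S_1$ and $S_2$ describe the two outer stretches. The variation of
$\rho$ on those stretches totals at most
$(\rho_i-\rho_1)+(\rho_2-\rho_f)+2B$, where $\rho_{i,f}=\rho(\delta_{i,f})$.
The upper left entry of the bracket is $e^{\rho_2-\rho_1}M'_{11}$, and it
cannot exceed $\|S_2^{-1}\|\,\|S\|\,\|S_1^{-1}\|$. When we apply (\ref{var}),
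the divergent factor $e^{\rho_2-\rho_1}$ cancels. We may thus let
$t_{1,2}'\to t_{1,2}$, and obtain
\begin{equation}
e^r\ge M_{11}\,e^{\rho_f-\rho_i-2B}\ ,\label{low}
\end{equation}
where $M$ is the propagator across the window.

Inside the window no entry of $L$ is negative, and so lingering there can only
increase $M$. To make this precise, let $\bar\delta(t)$ be the maximum of
$\delta$ on $[t_1,t]$. Then $0\le\dot{\bar\delta}\le\zeta^2$, and
$\dot{\bar\delta}=0$ wherever $\bar\delta\ne\delta$. Hence
$L(\delta)\ge\zeta^{-2}\dot{\bar\delta}\,L(\bar\delta)\ge0$ entry by entry,
for almost all $t$. The middle expression generates the linear sweep, with
time reparametrized. Comparing the two Dyson series term by term gives
\begin{equation}
M_{11}\ge g(x)\ ,\label{Mg}
\end{equation}
where $g(x)$ denotes the value of $M_{11}$ for $\delta=\zeta^2t$.

These inequalities cannot be improved. A pause at any $|\delta|>\gamma$
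inserts a rotation of $\xi$ through whatever angle we like, and suitably timed
pauses make many small squeezes add up. (Janszky and Adam \cite{JA} used timed
frequency jumps in this way to generate squeezing; for the composition of
squeezes see also Ref.~\cite{BV}.) Choose a path in $\delta$ that advances
monotonically, apart from one retreat of prescribed size $B\ge0$, made below
the window. Run the central piece, from $-\gamma-\epsilon$ to
$\gamma+\epsilon$, at full speed. Its matrix is
$D(\rho_\epsilon)M'D(\rho_\epsilon)$ with
$\rho_\epsilon=\rho(\gamma+\epsilon)$, and after division by
$e^{2\rho_\epsilon}$ this tends to ${\rm diag}(g,0)$ as $\epsilon\to0$. So its
squeeze parameter is
\begin{equation}
r_c=2\rho_\epsilon+\ln g+o(1)\ .
\end{equation}
Divide the rest of the path into short steps, each run at full speed. By
(\ref{xi}), a step of duration $\tau$ has the matrix
$1+{\rm diag}(\Delta\rho,-\Delta\rho)$, plus an antisymmetric term of order
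$\tau$, plus $\mathcal{O}(\tau^2)$. Its squeeze parameter is therefore
$r_k=|\Delta\rho|+\mathcal{O}(\tau^2)$, uniformly at fixed $\epsilon$. As the
steps are refined,
\begin{equation}
\sum_kr_k\to2\rho_\epsilon+\rho_i-\rho_f+2B\ .
\end{equation}

Conjugation by a quarter turn changes $D(r_k)$ into $D(-r_k)$. We can thus
choose the pauses between consecutive pieces so that
$S=RD(r_c-\sum_kr_k)R'$. Refining the steps and then letting $\epsilon\to0$,
we find that $r_c-\sum_kr_k$ tends to $\ln g+\rho_f-\rho_i-2B$. Together with
(\ref{low}) and (\ref{Mg}) this proves, for every $x>0$ and every allowance
$b\ge0$ of backtracking,
\begin{equation}
\inf_{B\le b}r=\max\{0,\ \ln g(x)+\rho_f-\rho_i-2b\}\ .\label{opt}
\end{equation}
If the second entry is negative, then $r=0$ is attained with finitely many
pauses. Indeed, with a fixed large number of equal steps on each leg of the
path, $r_c-\sum_kr_k$ depends continuously on the size of the retreat, and
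changes sign between $B=0$ and $B=b$.

It remains to evaluate $g$, which is a Landau-Zener problem of finite duration
\cite{VG}. In terms of $u=\delta/\gamma$ the linear sweep is
\begin{equation}
X'=x(1-u)Y\ ,\qquad Y'=x(1+u)X\ .\label{u}
\end{equation}
Let $M_+$ and $M_-$ propagate it over $[0,1]$ and $[-1,0]$. From
$L(-\delta)=L(\delta)^{\rm T}$ we have $M_-=M_+^{\rm T}$. So
$g=(M_+M_-)_{11}$ is the squared length of the first row of $M_+$, and also of
the first column of $M_-$. The amplitude $f=(X-iY)/2$ obeys Weber's equation
$f''+[x^2(u^2-1)+ix]f=0$, with solutions
\begin{eqnarray}
f_1&=&e^{-ixu^2/2}\,{}_1F_1(-\tfrac{ix}{4};\tfrac12;ixu^2)\nonumber\\
f_2&=&-ixu\,e^{-ixu^2/2}\,{}_1F_1(\tfrac12-\tfrac{ix}{4};\tfrac32;ixu^2)\ .
\end{eqnarray}
Their initial values are such that
$\hat a_\pm(u)=f_1\hat a_\pm(0)+f_2\hat a_\mp^\dagger(0)$. The first row of
$M_+$ thus consists of the real and imaginary parts of $f_1+f_2^*$ at $u=1$.
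Kummer's transformation of $f_2^*$ then gives
\begin{equation}
g(x)=\Big|{}_1F_1(-\tfrac{ix}{4};\tfrac12;ix)
+ix\,{}_1F_1(1-\tfrac{ix}{4};\tfrac32;ix)\Big|^2 .\label{g}
\end{equation}
For complete sweeps, $\delta_{i,f}\to\mp\infty$, both $\rho_i$ and $\rho_f$
vanish. The infimum of the pair number over all monotonic sweeps is then
\begin{equation}
n_{\min}=\frac14\left[g(x)-\frac1{g(x)}\right]^2\ .\label{main1}
\end{equation}

Equations (\ref{opt}), (\ref{g}) and (\ref{main1}) form the first of our two
main results, and replace (\ref{lin}) as the cost of a twisted crossing. To
compare the two for fast sweeps, we iterate (\ref{u}) from $(X,Y)=(1,0)$ at
$u=-1$, and find $g=1+\frac23x^2+\frac{34}{315}x^4+\dots$ Hence
\begin{equation}
n_{\min}=\tfrac49x^4+\mathcal{O}(x^6)\ ,
\end{equation}
where the linear sweep yields $\pi x$. At $x=1$ the series gives
$g\approx1.78$, so that $n_{\min}\approx0.37$, against
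$n_{\rm lin}\approx22$.

For slow sweeps, put $ds=(1-u)du$ and $q=(1+u)/(1-u)$. Then (\ref{u}) becomes
$X_{ss}=x^2qX$ with $Y=X_s/x$, and has a simple turning point at $u=-1$.
Define $\eta$ by $\frac23\eta^{3/2}=\int_{-1}^u\sqrt{1-v^2}\,dv$. By the
uniform turning point theorem \cite{Olver}, two solutions and their
derivatives are approximated on $[-1,0]$, with relative error
$\mathcal{O}(1/x)$, by $(\eta/q)^{1/4}{\rm Ai}(x^{2/3}\eta)$ and
$(\eta/q)^{1/4}{\rm Bi}(x^{2/3}\eta)$. Since $\eta/q=2^{4/3}$ at $u=-1$, our
initial values fix the coefficient of the second solution as
$2^{-1/3}\pi|{\rm Ai}'(0)|\,[1+\mathcal{O}(x^{-2/3})]$. To the same accuracy,
at $u=0$,
\begin{equation}
X\simeq Y\simeq2^{-1/3}\sqrt\pi\,|{\rm Ai}'(0)|\,x^{-1/6}e^{\pi x/4}\ .
\end{equation}
With $g=X^2+Y^2$ and $|{\rm Ai}'(0)|=3^{-1/3}/\Gamma(\frac13)$ we obtain
\begin{equation}
n_{\min}=\frac{\pi^2}{6^{4/3}\,\Gamma(\frac13)^4}\,
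\frac{e^{\pi x}}{x^{2/3}}\,[1+\mathcal{O}(x^{-2/3})]\ .\label{slow}
\end{equation}
The best monotonic sweeps thus beat the linear one by a factor of about
$57x^{2/3}$, but they leave its exponent intact.

With more modes it is far from obvious that the exponent is protected, since
squeezing from one instability might be steered into another and undone there.
Consider then $N$ modes with a quadratic Hamiltonian, so that
$z=(\hat a_1,\dots,\hat a_N,\hat a_1^\dagger,\dots,\hat a_N^\dagger)^{\rm T}$
obeys
\begin{equation}
i\dot z=\sigma H(\delta)z\ ,\qquad
H=\begin{pmatrix}E&\Gamma\\ \Gamma^*&E^*\end{pmatrix},\label{HN}
\end{equation}
with $E=E^\dagger$, $\Gamma=\Gamma^{\rm T}$ and
$\sigma={\rm diag}(1_N,-1_N)$. From now on $z$ denotes a c-number solution. We
assume that $H(\delta)$ is real analytic near a compact interval
$J=[\delta_i,\delta_f]$, and that $H'(\delta)$ is positive definite, as it is
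for (\ref{H2}). Nothing is assumed about the spectrum of $\sigma H$:
instabilities may overlap, and eigenvalues may coalesce in Jordan blocks of
any size. Sweeps now cross $J$ with $0\le\dot\delta\le\zeta^2$. We work in
fixed units and take $\zeta$ small. The letters $c$ and $C$ stand for positive
constants, which may change from line to line but depend neither on $\zeta$
nor on the sweep.

The propagator $U(t',t)$ of (\ref{HN}) has upper blocks $\alpha,\beta$ and
lower blocks $\beta^*,\alpha^*$, and satisfies $U^\dagger\sigma U=\sigma$. Its
singular values are $e^{\pm r_j}$, with $r_j\ge0$, and those of $\alpha$ are
$\cosh r_j$. We measure the excitation by
\begin{equation}
G(t',t)=\ln|\det\alpha|=\frac12\sum_{j=1}^N\ln(1+n_j)\ge0\ ,
\end{equation}
where $n_j=\sinh^2r_j$ are the occupations produced from the vacuum. We write
$G$ for $G(t_f,t_i)$; the vacuum survives the sweep with probability
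$p_0=e^{-G}$. Let $\wedge^jU$ be the matrix of $j\times j$ minors, whose norm
is the product of the $j$ largest singular values. Then for every $j$
\begin{equation}
2^{-N}\|\wedge^jU(t',t)\|\le e^{G(t',t)}\le\|\wedge^NU(t',t)\|\ .\label{wedge}
\end{equation}
In particular, fixed changes of the initial and final quasiparticle bases
shift $G$ by a bounded amount. We will compare $G$ with the integral of the
total growth rate
\begin{equation}
h(\delta)=\sum_{\Omega}\max({\rm Im}\,\Omega,0)\ ,
\end{equation}
summed over the $2N$ eigenvalues of $\sigma H(\delta)$. The argument has three
steps. We show that successive parts of a sweep cannot cancel, construct a
basis in which each part is simple, and estimate the growth in that basis.

The first step uses a monotone quadratic form, a device familiar from the
theory of Lyapunov exponents \cite{Woj}. Fix $\varepsilon>0$ with
$\varepsilon\|H\|\le\frac12$ on $J$, and set $Q=\sigma+\varepsilon H$. Along
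any solution,
\begin{equation}
\frac{d}{dt}z^\dagger Qz=\varepsilon\dot\delta\,z^\dagger H'z
\ge c\dot\delta\,|z|^2\ .\label{Q}
\end{equation}
Let $W$ consist of the first $N$ columns of $U(t,t_i)$, and let
$F=W^\dagger QW$. Then $F(t_i)\ge\frac12$ and
$\dot F\ge c\dot\delta\,W^\dagger W$, while
$F\le\frac32W^\dagger W\le3\alpha^\dagger\alpha$. Let $\mu(t)$ be the maximum
of $|z|^2/z^\dagger Qz$ on the range of $W$. This is the largest eigenvalue of
$F^{-1}W^\dagger W$, so that
$\frac{d}{dt}\ln\det F={\rm tr}\,F^{-1}\dot F\ge c\dot\delta\mu$. Integrating,
we get
\begin{equation}
c\int_{t_i}^{t_f}\mu\,\dot\delta\,dt\le2G+N\ln6\ .\label{mu}
\end{equation}

Now cut the sweep at a time $t<t'$. Let $\alpha,\beta$ be the blocks of
$U(t,t_i)$, and $\tilde\alpha,\tilde\beta$ those of $U(t',t)$. The upper left
block of the product $U(t',t_i)$ is $\tilde\alpha(1+\tilde ZZ)\alpha$, where
$Z=\beta^*\alpha^{-1}$ and $\tilde Z=\tilde\alpha^{-1}\tilde\beta$ both have
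norm less than one. Given a unit vector $\phi\in\mathbb{C}^N$, consider at
time $t$ the vectors
\begin{equation}
z=\begin{pmatrix}\phi\\ Z\phi\end{pmatrix},\qquad
\tilde z=\begin{pmatrix}-\tilde ZZ\phi\\ Z\phi\end{pmatrix}.
\end{equation}
The first lies in the range of $W$, so $z^\dagger Qz\ge1/\mu(t)$. The second
evolves at time $t'$ into a vector with zero upper half, on which $Q\le0$. By
(\ref{Q}), therefore, $\tilde z^\dagger Q\tilde z\le0$ already at time $t$.
Both vectors have length at most $\sqrt2$, and $\|Q\|\le\frac32$, so
\begin{equation}
\frac1{\mu(t)}\le z^\dagger Qz-\tilde z^\dagger Q\tilde z
\le5|z-\tilde z|=5|(1+\tilde ZZ)\phi|\ .
\end{equation}
Every singular value of $1+\tilde ZZ$ is thus at least $1/(5\mu)$, and
\begin{equation}
G(t',t_i)\ge G(t',t)+G(t,t_i)-N\ln[5\mu(t)]\ .\label{glue}
\end{equation}
In view of (\ref{mu}), a well placed cut costs only a logarithm, however
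exponentially large the squeezing on either side of it may be.

The second step concerns the frozen matrix near an arbitrary $\delta_0\in J$.
We claim that on either side of $\delta_0$, for small $d=|\delta-\delta_0|>0$,
there is a smooth invertible $T(\delta)$ such that
\begin{gather}
T^{-1}\sigma HT={\rm diag}(D_+,D_-,\Omega_1,\Omega_2,\dots)\ ,\nonumber\\
\|T\|+\|T^{-1}\|+\|T^{-1}T'\|\le C/d\ .\label{frame}
\end{gather}
Here $D_\pm$ are blocks (possibly absent) with
$\pm(D_\pm-D_\pm^\dagger)/2i\ge c$. Each scalar entry is either real
throughout, or has an imaginary part asymptotic to a nonzero multiple of
$d^{\nu}$, for some $0<\nu\le\frac12$. This pattern of branching is the one
found by Krein and Lyubarskii \cite{KL}; we derive it here because we also
need the bound on $T$. The non-real eigenvalues of $\sigma H(\delta_0)$ supply
$D_\pm$. Their invariant subspaces continue analytically in $\delta$, and the
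inequalities for $D_\pm$ hold near $\delta_0$ if at $\delta_0$ we choose a
Jordan basis with small off-diagonal entries.

For a real eigenvalue $\Omega_0$ of $\sigma H(\delta_0)$ we use two theorems
of Rellich \cite{Rel} on analytic dependence on one real parameter. A monic
polynomial whose roots are all real has analytic roots, and a Hermitian matrix
has analytic eigenvalues and orthonormal eigenvectors. Let $\Omega$ be real.
The eigenvalues of $H(\delta)-\Omega\sigma$ increase at a positive rate with
real $\delta$, so each real zero of its determinant has multiplicity equal to
the dimension of the kernel. There are no other zeros near $\delta_0$, because
${\rm Im}\,v^\dagger H(\delta)v$ there has the sign of ${\rm Im}\,\delta$. The
Weierstrass preparation theorem and Rellich's first theorem then give, near
$(\delta_0,\Omega_0)$ and up to a non-vanishing analytic factor,
\begin{equation}
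\det[H(\delta)-\Omega\sigma]\propto\prod_k[\delta-\delta_k(\Omega)]\ ,
\label{fact}
\end{equation}
with real analytic functions $\delta_k$ satisfying
$\delta_k(\Omega_0)=\delta_0$.

Rellich's second theorem provides analytic null vectors $v_k(\Omega)$ of
$H(\delta_k(\Omega))-\Omega\sigma$, orthonormal within each set of identical
factors. For distinct factors and real $\Omega$ we have
$v_k^\dagger[H(\delta_k)-H(\delta_l)]v_l=0$. Dividing by $\delta_k-\delta_l$
and letting $\Omega\to\Omega_0$ yields $v_k^\dagger H'(\delta_0)v_l=0$, and so
the $v_k(\Omega_0)$ are linearly independent. No $\delta_k$ is constant, since
$\sigma H(\delta_0)$ has finitely many eigenvalues. Hence
$\delta_k-\delta_0=\pm\chi^{m_k}$ for an integer $m_k\ge1$ and a real analytic
local coordinate $\chi=\chi_k(\Omega)$. On a given side of $\delta_0$, the
$k$th factor contributes $m_k$ eigenvalues, located at
$\chi=d^{1/m_k}e^{i\theta}$ with fixed angles $\theta$. They are real if
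$\sin\theta=0$, and otherwise behave as claimed, with $\nu=1/m_k$.

To control their eigenvectors, sort the Taylor series of $v_k$ in $\chi$ by
powers modulo $m_k$:
\begin{equation}
v_k=\sum_{j=0}^{m_k-1}\chi^j\,w_{kj}(\delta)\ ,
\end{equation}
where the $w_{kj}$ are analytic in $\delta=\delta_0\pm\chi^{m_k}$. Since
$[\sigma H(\delta_0)-\Omega]v_k=\mathcal{O}((\Omega-\Omega_0)^{m_k})$, the
first $m_k$ Taylor coefficients of $v_k$ in $\Omega-\Omega_0$ form a Jordan
chain, and the $w_{kj}(\delta_0)$ span the same space. Chains that start from
independent eigenvectors are independent, and by (\ref{fact}) the algebraic
multiplicity of $\Omega_0$ is $\sum_km_k$. So the $w_{kj}$ for all real
$\Omega_0$, together with the bases for $D_\pm$, are the columns of an
analytic matrix $T_0(\delta)$ which is invertible at $\delta_0$. The required
basis is $T=T_0\Delta\Phi$. Here $\Delta$ is diagonal, with entries $1$ or
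$d^{j/m_k}$, and $\Phi$ is constant and invertible, with identity blocks and
Vandermonde blocks $(e^{ij\theta})$. The entries of $\Delta$ lie between $d$
and $1$, and
\begin{equation}
T^{-1}T'=\Phi^{-1}[\Delta^{-1}T_0^{-1}T_0'\Delta+\Delta^{-1}\Delta']\Phi\ ,
\end{equation}
which proves (\ref{frame}).

For the third step we put $z=Ty$, so that
\begin{equation}
\dot y=(-iT^{-1}\sigma HT+\Theta)y\ ,\qquad
\|\Theta\|\le C\dot\delta/d\ .\label{y}
\end{equation}
Let $\nu_1<\dots<\nu_P$ be the distinct exponents of the growing scalar
branches, and assign $\nu_0=0$ to $D_+$. Set
\begin{equation}
d_l=\Lambda\,\zeta^{2/(1+\nu_l)}\ ,\qquad l=0,\dots,P\ ,
\end{equation}
with a large constant $\Lambda$, and let $d_{P+1}$ be the small fixed radius
of the neighbourhood. We call $d_l\le d\le d_{l+1}$ the $l$th zone. In this
zone let $y_1$ collect the $j$ components that belong to $D_+$ or to growing
branches with $\nu\le\nu_l$. Let $y_2$ collect the rest, and let $h_l$ be the
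part of $h$ contributed by $y_1$. The Hermitian part of $-iT^{-1}\sigma HT$ is
at least $\lambda_1$ on $y_1$ and at most $\lambda_2$ on $y_2$, where
$\lambda_1-\lambda_2\ge cd^{\nu_l}$ if the neighbourhood is small enough. On
the other hand $\|\Theta\|\le C\zeta^2/d\le Cd^{\nu_l}/\Lambda$. So for large
$\Lambda$ we have $\lambda_1-\|\Theta\|\ge\lambda_2+\|\Theta\|$, and
\begin{equation}
\frac{d}{dt}(|y_1|^2-|y_2|^2)\ge
2(\lambda_1-\|\Theta\|)(|y_1|^2-|y_2|^2)\ .
\end{equation}

Solutions that start with $y_2=0$ therefore keep $|y_2|\le|y_1|$. For them
$y_2=\Xi(t)y_1$ with $\|\Xi\|\le1$, and $y_1$ obeys a closed linear equation.
By Liouville's formula, the logarithm of the modulus of the corresponding
$j\times j$ minor of the propagator grows at a rate of at least
$h_l-2j\|\Theta\|$. Since the sweep is monotonic and $d\ge\zeta^2$, we have
$\int\|\Theta\|dt\le C\ln(1/\zeta)$. Returning from $y$ to $z$ costs a
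logarithm of the same order. By (\ref{wedge}), then,
\begin{equation}
G(t',t)\ge\int_t^{t'}h_l\,dt-C\ln(1/\zeta)\label{zone}
\end{equation}
whenever $\delta$ stays in the $l$th zone during $[t,t']$, however long it
takes. (If $j=0$ this is trivial.) The growth that we have ignored is small.
For $l=P$ there is none, and for $l<P$
\begin{equation}
\int_{{\rm zone}\ l}(h-h_l)\,d\delta\le C\,d_{l+1}^{\,1+\nu_{l+1}}
=\mathcal{O}(\zeta^2)\ .\label{drop}
\end{equation}

We can now assemble the pieces. Fix $0<\kappa\le1$, allow the constants to
depend on it, and define
$d\tilde t=\min\{1,\dot\delta/(\kappa\zeta^2)\}\,dt$. We will show that
\begin{equation}
G\ge\int h\,d\tilde t-C\ln(1/\zeta)\ .\label{lowN}
\end{equation}
We may assume $G\le C/\zeta^2$, since otherwise there is nothing to prove.
Then by (\ref{mu}), every subinterval of $J$ of length $\zeta^2$ is visited at
some time when $\mu\le C/\zeta^4$. Finitely many of our neighbourhoods cover
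$J$. So apart from a set of length $\mathcal{O}(\zeta^2)$, $J$ splits into a
bounded number of intervals, each longer than $2\zeta^2$ and contained in one
zone. Cut each of these within $\zeta^2$ of both its ends, at times when
$\mu\le C/\zeta^4$. Apply (\ref{glue}) at every cut, (\ref{zone}) between each
such pair of cuts, and $G(t',t)\ge0$ on the remaining stretches. The
logarithmic losses total $\mathcal{O}(\ln(1/\zeta))$. The omitted stretches
and the terms (\ref{drop}) contribute $\mathcal{O}(1)$ to
$\int h\,d\tilde t$, because $d\tilde t\le d\delta/(\kappa\zeta^2)$. Since
also $d\tilde t\le dt$, (\ref{lowN}) follows.

If $\dot\delta\ge\kappa\zeta^2$ there is a matching upper bound. The sweep
then spends a bounded time within $\zeta^2$ of the centres of the covering
neighbourhoods. Elsewhere we use (\ref{y}). The logarithm of an
$N$-dimensional volume grows no faster than the sum of the $N$ largest
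eigenvalues of the Hermitian part of the generator, and that sum is at most
$h+N\|\Theta\|$. The integral of $\|\Theta\|$ and the bounded number of
changes of basis again contribute $\mathcal{O}(\ln(1/\zeta))$. As
$\|\wedge^NU\|$ is submultiplicative, (\ref{wedge}) gives
$G\le\int h\,dt+C\ln(1/\zeta)$.

Finally, $d\tilde t=d\delta/\zeta^2$ when $\kappa=1$, while $d\tilde t=dt$
when $\dot\delta\ge\kappa\zeta^2$. We have thus proved, for every analytic
family (\ref{HN}) with $H'>0$ and all sufficiently small $\zeta$, that every
sweep with $0\le\dot\delta\le\zeta^2$ satisfies
\begin{equation}
-\ln p_0\ge\frac1{\zeta^2}\int_Jh(\delta)\,d\delta-C\ln\frac1\zeta\ ,
\label{main2}
\end{equation}
and that every sweep with $\kappa\zeta^2\le\dot\delta\le\zeta^2$ satisfies
\begin{equation}
\Big|\ln p_0+\int_{t_i}^{t_f}h(\delta(t))\,dt\Big|
\le C_\kappa\ln\frac1\zeta\ .\label{main3}
\end{equation}

This pair of inequalities is our second main result. Equation (\ref{main3})
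extends the exponent of (\ref{lin}) to many modes and nonlinear sweeps, where
in general no exact solution is known. Applied to the linear sweep, it also
shows that the leading term of (\ref{main2}) is attained. The logarithm in
(\ref{main2}) cannot be removed: for (\ref{H2}) we have $p_0=1/(1+n)$, and by
(\ref{opt}) and (\ref{slow}) the infimum of $-\ln p_0$ is
$\pi\gamma^2/\zeta^2-\frac43\ln(1/\zeta)+\mathcal{O}(1)$. Nor can monotonicity
be dropped, since enough backtracking gives $n=0$.

The bound becomes explicit when the control enters as
$\delta\sum_jA_j\hat a_j^\dagger\hat a_j$ with all $A_j>0$, the rest of the
Hamiltonian being fixed but arbitrary. This describes, for instance,
dissociation of an undepleted molecular condensate into many trap modes. For
${\rm Im}\,\delta>0$ the matrix $\sigma H$ then has no real eigenvalue,
because ${\rm Im}\,z^\dagger(H-\Omega\sigma)z>0$ for real $\Omega$. So the sum
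$\Sigma(\delta)$ of its eigenvalues in the upper half plane is analytic there,
and ${\rm Im}\,\Sigma$ tends to $h$ on the real axis. At large $|\delta|$
these are the $N$ eigenvalues near $A_j\delta$, and second order perturbation
theory gives
\begin{gather}
\Sigma=\delta\sum_jA_j+\Sigma_0-\frac K\delta+\mathcal{O}(\delta^{-2})\ ,
\nonumber\\
K=\sum_{j,k}\frac{|\Gamma_{jk}|^2}{A_j+A_k}\ ,
\end{gather}
with $\Sigma_0$ real. Subtracting the first two terms and integrating around a
large half disc, we find $\int_{-\infty}^{\infty}h\,d\delta=\pi K$. Outside a
sufficiently large $J$ we have $h=0$. There $z^\dagger Hz/\delta$ is
comparable to $|z|^2$, and its logarithmic derivative is
$\mathcal{O}(\dot\delta/\delta^2)$, so the tails of any monotonic sweep have
uniformly bounded propagators. For small $\zeta$, every complete monotonic
sweep therefore obeys
\begin{equation}
p_0\le\zeta^{-C}\exp\Big[-\frac{\pi}{\zeta^2}
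\sum_{j,k}\frac{|\Gamma_{jk}|^2}{A_j+A_k}\Big]\ .
\end{equation}
The exponential is what the Brundobler-Elser formula \cite{BE} assigns to the
Fock vacuum in a linear sweep, and for (\ref{H2}) it is $e^{-\pi x}$. What is
new is that it limits every monotonic sweep.

Note that the one-mode instability of Ref.~\cite{YBJ} also obeys (\ref{XY}),
with $\hat a_\pm$ replaced by $\hat a$, so that (\ref{opt}) and (\ref{main1})
apply to it unchanged. Like (\ref{lin}), all our results concern the
linearized, undamped dynamics. The sweeps that approach (\ref{main1}) use ever
more pauses, and we have not determined the optimum at a fixed total duration,
nor the best constant $C$ for general $N$. Any limit on the duration can only
raise the minimum, however, so our lower bounds apply to such schemes as well.

\end{document}
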